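\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\title[Sharp Boundary Smoothness]{Sharp Boundary Smoothness of Analytic Lipschitz Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bdy}{\operatorname{bdy}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dbar}{\bar\partial}

\begin{document}
\begin{abstract}
We study holomorphic functions of Lipschitz class $\alpha$, $0<\alpha<1$,
near a boundary point that carries a continuous point derivation.
We give a necessary and sufficient condition on a sequence in order that
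the derivation be the limit of difference quotients along it. The result
holds for derivations of every order, and for both the little and the big
Lipschitz algebra. We then determine exactly which sets can be exceptional
for the limit. The answer is a Wiener-type condition, involving Newtonian
capacity if one set is to serve for all functions, and analytic capacity
if the set may depend on the function. We also answer a question of
O'Farrell about boundedness of derivatives along a sequence.
\end{abstract}

\maketitle

\section{Introduction}
Fix $0<\alpha<1$, a bounded open set $U\subset\C$, and a point
$b\in\bdy U$. For a function $f$, let $\kappa(f)$ be the supremum of
$|f(z)-f(w)|/|z-w|^\alpha$ over pairs of distinct points in its domain.
The holomorphic functions on $U$ with $\kappa(f)<\infty$ form the
{\em big} algebra $H_\alpha(U)$. Those for which the quotient tends
uniformly to zero with $|z-w|$ form the {\em little} algebra
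$A_\alpha(U)$. Both are normed by $\sup|f|+\kappa(f)$, and we regard their
elements as continuous functions on $Y=\clos U$.

We treat the two cases together. The letter $A$ stands for either algebra,
and $M$ for the associated content: the lower Hausdorff content
$M_*^{1+\alpha}$ in the little case, and the Hausdorff content
$M^{1+\alpha}$ in the big case (see Section \ref{S:prelim}).
With $\B(a,s)$ the closed disk, put
$$ M_a(s)=M(\B(a,s)\setminus U),\qquad
A_n=\{z:2^{-n-1}<|z-b|\le2^{-n}\}. $$

Let $k\ge1$. Lord and O'Farrell \cite{LO} determined when the functional
$f\mapsto f^{(k)}(b)/k!$, defined on the functions that are holomorphic
near $b$, extends to a continuous functional $\partial_k$ on $A$
(weak-star continuous, in the big case). Their condition is
\begin{equation}\label{E:W}
\sum_{n=0}^\infty 2^{(k+1)n}M(A_n\setminus U)<\infty.
\end{equation}
When it holds, $\partial_1,\dots,\partial_k$ all exist, and $\partial_1$ is
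the normalised point derivation at $b$. Write $\partial_0f=f(b)$, and for
$a\in Y\setminus\{b\}$ define
$$ D_af=\frac1{(a-b)^k}\Bigl(f(a)-\sum_{j=0}^k(a-b)^j\partial_jf\Bigr),
\qquad \|D_a\|=\sup_{\kappa(f)\le1}|D_af|. $$
For $k=1$, the number $D_af$ is the error made in replacing $\partial_1f$
by the difference quotient $(f(a)-f(b))/(a-b)$.

The earlier results on this error concern the little algebra.
O'Farrell \cite{O14} proved, for $k=1$, that $D_{z_n}f\to0$ for every $f$
if $z_n\to b$ nontangentially, that is, with
$\dist(z_n,\C\setminus U)\ge t|z_n-b|$ for some $t>0$.
Deterding \cite{D18} gave a constructive proof for nontangential rays.
In \cite{O16}, O'Farrell obtained convergence along a set of full area
density. More precisely, his exceptional set $S$ satisfies
\begin{equation}\label{E:old}
\sum_n2^{(1+\alpha)n}C_{1+\alpha}(S\cap A_n)<\infty,
\end{equation}
where $C_s$ is the capacity of the kernel $|z|^{-s}$.
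Deterding \cite{D24} proved, for every $k$ and $\epsilon>0$, that
$\|D_a\|\le\epsilon$ on a set of full area density, in analogy with
Wang's theorem for $R(X)$ \cite{W}. An extension to the big algebra is
anticipated in \cite{O14,O16}. For the uniform norm, Hayashi \cite{H}
characterised the sequences along which all functions continuous on $Y$
and holomorphic on $U$ are of class $C^k$ at $b$.

The Lipschitz results just quoted give sufficient conditions. They leave
two questions.

\medskip
For a given $U$, exactly which sequences $z_n\to b$ have $D_{z_n}f\to0$
for all $f\in A$? And as $U$ varies, exactly which sets can be exceptional?

\medskip
The first is answered by the quantity
$$ W(a)=\frac1{|a-b|^k}\int_0^{|a-b|}\frac{M_a(s)}{s^2}\,ds. $$

\begin{theorem}\label{T:seq}
Suppose \eqref{E:W} holds, and let $z_n\in Y\setminus\{b\}$, $z_n\to b$.
\begin{enumerate}
\item In the little case, $D_{z_n}f\to0$ for every $f\in A_\alpha(U)$ if
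and only if $W(z_n)$ is bounded.
\item In the big case, $D_{z_n}f\to0$ for every $f\in H_\alpha(U)$ if and
only if $W(z_n)\to0$.
\item In both cases, $\|D_{z_n}\|\to0$ if and only if $W(z_n)\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Suppose \eqref{E:W} holds in the little case. The expansion
$f(a)=\sum_{j=0}^k(a-b)^j\partial_jf+o(|a-b|^k)$ holds for every
$f\in A_\alpha(U)$, as $a\to b$ in $Y$ without restriction, if and only if
$W$ is bounded on $Y\setminus\{b\}$ near $b$.
\end{corollary}

Condition \eqref{E:W} implies $M_b(s)=o(s^{k+1})$, and for $a\in U$ we have
$$ W(a)\le\frac{M_b(2|a-b|)}{|a-b|^k\dist(a,\C\setminus U)}. $$
So $W\to0$ under nontangential approach, and the theorem of \cite{O14}
follows.

For the second question we use two capacities: the Newtonian capacity
$C_1$ of $\R^3$, applied to plane sets, and analytic capacity $\gamma$.
Let $\Gamma$ be either one. Given a set $S$, let $S_n$ be the open
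$\rho_n$-neighbourhood of $S\cap A_n$ in $\C$, where
$\rho_n=2^{-nk/\alpha}$. We call $S$ {\em $\Gamma$-sparse} if
$$ \sum_{n=0}^\infty2^n\Gamma(S_n)<\infty. $$

\begin{theorem}\label{T:newton}
\textup{(1)} If \eqref{E:W} holds, then there is a $C_1$-sparse set $S$
such that $\|D_a\|\to0$ as $a\to b$ in $Y\setminus S$.

\textup{(2)} Conversely, for each $C_1$-sparse set
$S\subset\{0<|z-b|<1\}$ there is a bounded open set $U\supset S$, with
$b\in\bdy U$ and satisfying \eqref{E:W}, such that $\|D_a\|\to\infty$ as
$a\to b$ in $S$. Thus no sequence tending to $b$ in $S$ serves for all
$f\in A$.
\end{theorem}

\begin{theorem}\label{T:gamma}
\textup{(1)} If \eqref{E:W} holds, then for each $f\in A$ there is a
$\gamma$-sparse set $S$ such that $D_af\to0$ as $a\to b$ in $Y\setminus S$.

\textup{(2)} Conversely, for each $\gamma$-sparse set
$S\subset\{0<|z-b|<1\}$ there are a bounded open set $U\supset S$, with
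$b\in\bdy U$ and satisfying \eqref{E:W}, and a function $f\in A$, such
that $|D_af|\to\infty$ as $a\to b$ in $S$.
\end{theorem}

Since $C_{1+\alpha}(E)\le(\operatorname{diam}E)^\alpha C_1(E)$ and
$C_1\le\gamma$, a $C_1$-sparse set satisfies \eqref{E:old}, and a
$\gamma$-sparse set is $C_1$-sparse. So the index $1+\alpha$ in
\eqref{E:old} comes down to $1$, and the converse statements show that
neither theorem admits any further restriction on $S$.

In Section \ref{S:ex} we deduce that there need be no path to $b$ that
serves for all functions, and that one function may fail on every ray.
We also give a negative answer to the question, raised in
\cite[\S6.2]{O16}, whether the existence of $\partial_1$ is equivalent to
that of a sequence $a_n\to b$ along which every $f'$ is bounded.

The proofs in \cite{O14,O16,D24} start from a representing measure for
the derivation. We work with contents instead, and obtain a two-sided
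estimate for divided differences that is uniform in the nodes (Theorem
\ref{T:dd}). Its ingredients are classical: Dolzhenko's covering argument
\cite{Dol}, Vitushkin's localisation operator, and Cauchy transforms of
Frostman measures. The case of coincident nodes is the theorem of
\cite{LO}. Theorem \ref{T:gamma} depends on Tolsa's theorems on analytic
capacity \cite{T03,T14}, which have been applied to boundary limits in
other spaces, for instance in \cite{ACY}. The converse statements rest on
a minimax argument (Lemma \ref{L:minimax}). This is a variant of the
familiar dual description of a capacity (cf.\ \cite[Chapter 4]{T14}), in
which we also control the growth and the support of the dual measure.

From now on $\beta=1+\alpha$, and $m$ is area measure. Unless otherwise
stated, $c$ and $C$ denote positive constants depending at most on
$\alpha$ and $k$.

\section{Extensions, Contents and Capacities}\label{S:prelim}
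\subsection{Extensions}
By a {\em global function} we mean a bounded function on $\C$ in the
little or the big Lipschitz class, according to the case. Let $\tilde A$
consist of the global functions that are holomorphic on $U$. Each
$f\in A$ has an extension in $\tilde A$ with seminorm at most
$2\kappa(f)$: apply McShane's formula to the real and imaginary parts,
using the least concave majorant of the modulus of continuity, and
truncate (cf.\ \cite[\S2.2]{O14}). We say that $f_j\to f$ {\em boundedly}
if $f_j\to f$ uniformly and $\kappa(f_j)$ is bounded.

\subsection{Contents}
A {\em gauge} is a function $h(t)=t^\beta\theta(t)$, where
$\theta:(0,\infty)\to(0,1]$ is continuous and nondecreasing. In the little
case we also require $\theta(0+)=0$. Let $M^h(E)$ be the infimum of
$\sum h(t_i)$ over countable covers of $E$ by open disks of radii $t_i$,
and let $M(E)=\sup_hM^h(E)$. In the big case this is $M^\beta$. In the
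little case it is $M_*^\beta$, because any function that is at most
$t^\beta$, and is $o(t^\beta)$ at $0$, lies below a gauge.

The content $M$ is monotone and countably subadditive, and
$M(\B(a,s))\le s^\beta$. Taking $\theta(t)=\min\{1,(t/s)^{1-\alpha}\}$, we
see that
\begin{equation}\label{E:area}
m(E)\le\pi s^{1-\alpha}M(E)\quad\text{for Borel }E\subset\B(a,s).
\end{equation}
We use Frostman's lemma \cite[Chapter II]{Car} in this form: if $h$ is a
gauge or $h(t)=t$, then each compact set $F$ carries a positive measure
$\mu$ with $\mu(\B(x,s))\le h(s)$ for all $x,s$ and $\|\mu\|\ge cM^h(F)$.
For $h(t)=t$ we write $M^h=M^1$.

Let $f$ be a global function with $\kappa(f)\le1$, let $F$ be compact, and
let $\epsilon>0$. Then there are finitely many closed dyadic squares $Q$,
with disjoint interiors and sides $\ell(Q)$, whose union contains $F$ in
its interior, such that
\begin{equation}\label{E:cover}
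\sum_Q\ell(Q)\osc_Qf\le C(M(F)+\epsilon).
\end{equation}
Indeed, choose a gauge $h$ such that $h(t)/t$ majorises the modulus of
continuity of $f$. Cover $F$ by finitely many open disks with
$\sum h(t_i)<M(F)+\epsilon$, cover each disk by a bounded number of dyadic
squares with diameter in $(t_i/2,t_i]$, and keep the maximal squares.

\begin{lemma}\label{L:basic}
If $f\in\tilde A$, and $\phi$ is smooth and supported in a disk of radius
$s$, then
$$ \Bigl|\int f\,\dbar\phi\,dm\Bigr|\le
C\kappa(f)\bigl(\sup|\phi|+s\sup|\nabla\phi|\bigr)M(\spt\phi\setminus U).$$
\end{lemma}
\begin{proof}
Assume $\kappa(f)\le1$, $|\phi|\le1$ and $|\nabla\phi|\le1/s$. Take squares
as in \eqref{E:cover} for $F=\spt\phi\setminus U$. Green's formula on the
complement of their union gives
$$ \int f\,\dbar\phi\,dm=\sum_Q\Bigl(\int_Qf\,\dbar\phi\,dm
-\frac1{2i}\int_{\bdy Q}f\phi\,dz\Bigr). $$
No term changes when a constant is subtracted from $f$. Also
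$\int_Q|\nabla\phi|\,dm\le\min\{\ell(Q)^2,\pi s^2\}/s\le C\ell(Q)$. So the
term for $Q$ is at most $C\ell(Q)\osc_Qf$ in modulus. Let $\epsilon\to0$.
\end{proof}

\subsection{Cauchy Transforms}
For a compactly supported complex measure $\mu$, write
$$ \hat\mu(a)=\int\frac{d\mu(z)}{z-a},\quad
I\mu(a)=\int\frac{d\mu(z)}{|z-a|},\quad
N(\mu)=\sup_{x,s}\frac{|\mu|(\B(x,s))}{s^\beta}. $$
Thus $\dbar\hat\mu=-\pi\mu$. Call $\mu$ {\em admissible} if
$N(\mu)<\infty$ and, in the little case,
$\sup_x|\mu|(\B(x,s))=o(s^\beta)$ as $s\to0$. A measure with bounded
density and compact support is admissible.

\begin{lemma}\label{L:cauchy}
\textup{(1)} If $\mu$ is admissible and supported in a disk of radius $R$,
then $\hat\mu$ is a global function, $\kappa(\hat\mu)\le CN(\mu)$, and
$|\hat\mu|\le CN(\mu)R^\alpha$.

\textup{(2)} If $x\in\C$ and each $\mu_n$ is supported in
$\{2^{-n-2}\le|z-x|\le2^{-n+2}\}$, then
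$N(\sum_n|\mu_n|)\le C\sup_nN(\mu_n)$.
\end{lemma}
\begin{proof}
(1) The last bound follows from
$I|\mu|(a)=\int_0^\infty|\mu|(\B(a,s))s^{-2}ds$. If $t=|a-a'|$ and
$s=\min\{|z-a|,|z-a'|\}$, then $|z-a||z-a'|\ge s(s+t)/3$. Hence
$$ |\hat\mu(a)-\hat\mu(a')|\le
C\int_0^\infty\frac{t\,\sup_x|\mu|(\B(x,s))}{s^2(s+t)}\,ds. $$
Substituting $s=tu$ shows that this is at most $CN(\mu)t^\alpha$, and, by
dominated convergence, that it is $o(t^\alpha)$ in the little case.

(2) A disk of radius $s$ meets at most five of the annuli with
$2^{-n}\ge s$. The remaining measures have total mass at most
$Cs^\beta\sup_nN(\mu_n)$.
\end{proof}

\begin{lemma}\label{L:frost}
Let $F$ be closed, $Z$ finite, and $a\in\C$. Let $p\ne0$ be a polynomial
with nonnegative coefficients and $p(0)=0$. Then
$$ \int_0^\infty\frac{M(F\cap\B(a,s))}{p(s)}\,\frac{ds}s
\le C\sup_\mu\int\frac{d\mu(z)}{p(|z-a|)}, $$
where $\mu$ runs over the positive admissible measures with
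$\spt\mu\subset F\setminus Z$ and $N(\mu)\le1$, and $C$ depends only on
$\alpha$ and $\deg p$.
\end{lemma}
\begin{proof}
For $n\in\mathbb Z$ let $F_n=F\cap\{2^{-n-1}\le|z-a|\le2^{-n}\}$. Since
$p(s)/s$ is nondecreasing, $\int_t^\infty ds/(sp(s))\le1/p(t)$. By
subadditivity, the left side is therefore at most
$C\sum_nM(F_n)/p(2^{-n})$. Frostman's lemma gives admissible positive
measures $\mu_n$ on $F_n$ with $N(\mu_n)\le1$ and $\|\mu_n\|\ge cM(F_n)$.
They have no atoms, so on halving $c$ we may suppose that each vanishes
near $Z$. Now $\int d\mu_n/p(|z-a|)\ge\|\mu_n\|/p(2^{-n})$, and every
finite sum of the $\mu_n$ has $N\le C$, by Lemma \ref{L:cauchy}.
\end{proof}

\subsection{Localisation}\label{SS:loc}
Let $\phi$ be smooth and supported in $B=\B(x,s)$, with $|\phi|\le1$ and
$|\nabla\phi|\le C/s$. For $f\in\tilde A$, Vitushkin's operator is
$$ T_\phi f=(f-f(x))\phi+\frac1\pi\hat\mu,\qquad
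\mu=(f-f(x))\,\dbar\phi\cdot m. $$
Here $N(\mu)\le C\kappa(f|B)$. So $T_\phi f$ is a global function that
vanishes at $\infty$, and
$$ \kappa(T_\phi f)\le C\kappa(f|B),\qquad
|T_\phi f|\le Cs^\alpha\kappa(f|B). $$
Since $\dbar T_\phi f=\phi\,\dbar f$, the function $T_\phi f$ is
holomorphic off $\spt\phi\setminus U$, and $f-T_\phi f$ is holomorphic on
$U$ and on the interior of $\{\phi=1\}$. Also
\begin{equation}\label{E:T}
T_\phi f(a)=\frac1\pi\int f(z)\,\dbar\Bigl(\frac{\phi(z)}{z-a}\Bigr)dm(z),
\qquad a\notin\spt\phi.
\end{equation}
Take $\phi=1$ near $x$ and let $s\to0$. Doing this at each point of a
finite set $Z$, we see that every $f\in\tilde A$ is a bounded limit of
elements of $\tilde A$ that are holomorphic near $Z$. In the little case
the convergence is in norm, as in \cite[Lemma 1.1]{LO}.

\subsection{Capacities}
The capacity $C_1(E)$ is the supremum of $\|\sigma\|$ over positive
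measures with compact support in $E$ and $I\sigma\le1$ everywhere. It is
subadditive on Borel sets. A compact plane set $L$ carries an equilibrium
measure, of mass $C_1(L)$, whose potential equals $1$ on $L$ outside a set
of capacity zero, and so $m$-almost everywhere on $L$ \cite[Chapter II]{La}.

For compact $L$, $\gamma(L)$ is the supremum of $|g'(\infty)|$ over
holomorphic $g$ on $\C\setminus L$ with $|g|\le1$. For other sets one takes
the supremum over compact subsets. We need two results of Tolsa
(\cite{T03}; \cite[Theorem 6.1, Corollary 6.3, Proposition 4.16]{T14}).
First, $\gamma(\bigcup E_i)\le C\sum\gamma(E_i)$ for Borel sets $E_i$.
Second,
\begin{equation}\label{E:tolsa}
\gamma(\{|\hat\nu|>\lambda\})\le C\|\nu\|/\lambda
\end{equation}
for $\lambda>0$ and complex measures $\nu$ with bounded density and compact
support. The constants are absolute.

Both capacities of a disk are at most its radius. For $0<\rho\le R$, the
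open $R$-neighbourhood $E^R$ of a set $E$ is covered by $C(R/\rho)^2$
translates of $E^\rho$. So for either capacity
\begin{equation}\label{E:fat}
\Gamma(E^R)\le C(R/\rho)^2\,\Gamma(E^\rho).
\end{equation}

\section{Estimates}
\subsection{Divided differences}
Let $a_0,\dots,a_k\in\C$, with repetitions allowed. Put
$Z=\{a_0,\dots,a_k\}$ and
$$ P(z)=\prod_{l=0}^k(z-a_l),\qquad p_j(s)=\prod_{l=0}^k(s+|a_l-a_j|). $$
For $f$ holomorphic near $Z$, the divided difference $f[a_0,\dots,a_k]$ is
the sum of the residues of $f/P$ on $Z$.

\begin{theorem}\label{T:dd}
Let $k\ge1$ and
$$ \Lambda=\sum_{j=0}^k\int_0^\infty\frac{M_{a_j}(s)}{p_j(s)}\,\frac{ds}s.$$
Then
$$ c\Lambda\le\sup|f[a_0,\dots,a_k]|\le C\Lambda, $$
the supremum being over all $f\in\tilde A$ that are holomorphic near $Z$
and have $\kappa(f)\le1$. If $\Lambda<\infty$, the divided difference has
a unique extension to $\tilde A$ that is continuous under bounded
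convergence. The extension is linear, and is bounded by
$C\Lambda\kappa(f)$.
\end{theorem}
\begin{proof}
Let $\mu$ be positive and admissible, with $N(\mu)\le1$ and support
disjoint from $U\cup Z$. The Cauchy transform $f$ of $(P/|P|)\mu$ lies in
$\tilde A$, has $\kappa(f)\le C$, and satisfies
$$ f[a_0,\dots,a_k]=\int\frac{d\mu}{|P|}\ge\int\frac{d\mu(z)}{p_j(|z-a_j|)}$$
for each $j$. The lower bound follows from Lemma \ref{L:frost}.

Now suppose $\Lambda<\infty$, and let $d(z)=\dist(z,Z)$. Take a Whitney
partition of unity $(\phi_i)$ on $\C\setminus Z$. Thus $\phi_i$ is
supported in $B_i=\B(x_i,d_i/2)$, where $d_i=d(x_i)$; we have
$0\le\phi_i\le1$ and $|\nabla\phi_i|\le C/d_i$; and for each $t>0$ at most
$C$ indices have $t\le d_i\le2t$. Let $a_j$ be a node nearest to $x_i$.
Then $B_i\subset\B(a_j,2d_i)$, and on $B_i$
$$ |z-a_l|\ge\tfrac12|x_i-a_l|\ge\tfrac16(d_i+|a_l-a_j|) $$
for all $l$. So $|\phi_i/P|+d_i|\nabla(\phi_i/P)|\le C/p_j(d_i)$, and
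Lemma \ref{L:basic} gives
$$ \Bigl|\int f\,\dbar(\phi_i/P)\,dm\Bigr|\le
C\kappa(f)\frac{M_{a_j}(2d_i)}{p_j(d_i)}
\le C\kappa(f)\int_{2d_i}^{4d_i}\frac{M_{a_j}(s)}{p_j(s)}\,\frac{ds}s. $$
Hence
\begin{equation}\label{E:series}
Lf=\frac1\pi\sum_i\int f\,\dbar(\phi_i/P)\,dm
\end{equation}
defines a linear functional on $\tilde A$ with
$|Lf|\le C\Lambda\kappa(f)$. By dominated convergence, it is continuous
under bounded convergence.

Let $\chi$ be the sum of the $\phi_i$ with $\delta\le d_i\le R$. Then
$\chi=1$ where $2\delta\le d\le R/2$. In the partial sum
$\pi^{-1}\int(f/P)\,\dbar\chi\,dm$, the region $d>R/2$ contributes
$O(R^{-k})$ as $R\to\infty$. Thus
\begin{equation}\label{E:inner}
Lf=\lim_{\delta\to0}\frac1\pi\int_{d<2\delta}\frac fP\,\dbar\chi\,dm.
\end{equation}
If $f$ is holomorphic near $Z$, then by Green's formula the expression
under the limit equals $f[a_0,\dots,a_k]$ for small $\delta$. Uniqueness
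follows from Subsection \ref{SS:loc}.
\end{proof}

\subsection{Estimate for $D_a$}
For the rest of the paper we take $b=0$, and write $r=|a|$.

By monotonicity and subadditivity, \eqref{E:W} is equivalent to
$\int_0^\infty M_0(s)s^{-k-2}ds<\infty$. Assume this. Then
$M_0(s)=o(s^{k+1})$ as $s\to0$. Theorem \ref{T:dd}, with all nodes at $0$,
provides $\partial_1,\dots,\partial_k$ on $\tilde A$. They depend only on
$f|U$. Indeed, if $f=0$ on $U$, then $|f(z)|\le\kappa(f)|z|^\alpha$, and
\eqref{E:inner} and \eqref{E:area} give
$$ |\partial_jf|\le C\kappa(f)\limsup_{\delta\to0}
\delta^{\alpha-j-2}\,\delta^{1-\alpha}M_0(2\delta)=0. $$
By uniqueness, they are the functionals of the introduction. The formula
for $D_af$ makes sense for all $f\in\tilde A$ and $a\ne0$. For $a\in Y$,
the norms of $D_a$ on $A$ and on $\tilde A$ agree to within a factor $2$.
Expanding the Cauchy kernel, we find that
\begin{equation}\label{E:Dmu}
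D_a\hat\mu=\int\frac{a\,d\mu(z)}{z^{k+1}(z-a)}
\end{equation}
whenever $\mu$ is admissible and its support misses $U\cup\{0\}$.

\begin{lemma}\label{L:D}
If \eqref{E:W} holds, then the norm of $D_a$ on $\tilde A$ satisfies
$$ c\bigl(W(a)+\eta(r)\bigr)\le\|D_a\|\le C\bigl(W(a)+\eta(r)\bigr), $$
where
$$ \eta(r)=\int_0^\infty\frac r{r+s}\,\frac{M_0(s)}{s^{k+2}}\,ds\to0
\quad\text{as }r\to0. $$
\end{lemma}
\begin{proof}
For the $k+2$ nodes $0,\dots,0,a$ we have
$$ r\Lambda=(k+1)\eta(r)+r\int_0^\infty\frac{M_a(s)}{s^2(s+r)^{k+1}}\,ds.$$
In the last term, the range $s<r$ contributes an amount comparable to
$W(a)$, which is finite because $M_a(s)\le s^\beta$. The range $s>r$
contributes at most $C\eta(r)$, because $M_a(s)\le M_0(2s)$ there.
The identity $D_af=a\,f[0,\dots,0,a]$ holds for $f$ holomorphic near $0$
and $a$, and hence on $\tilde A$ by bounded convergence. So Theorem
\ref{T:dd} gives the estimate. Dominated convergence gives $\eta(r)\to0$.
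\end{proof}

We shall also use the fact that, as $a\to0$,
\begin{equation}\label{E:half}
0\le W(a)-\frac1{r^k}\int_0^{r/2}\frac{M_a(s)}{s^2}\,ds
\le\frac{M_0(2r)}{r^{k+1}}\to0.
\end{equation}

\subsection{Two weak-type estimates}
For compact $F$, put
$$ V_F(a)=\int_0^\infty M(F\cap\B(a,s))\,\frac{ds}{s^2}. $$
Splitting the integral at $s=|a-a'|$ gives
\begin{equation}\label{E:V}
V_F(a)\le2V_F(a')+|a-a'|^\alpha/\alpha.
\end{equation}

\begin{lemma}\label{L:weakN}
If $V_F>\lambda>0$ on an open set $G$, then $C_1(G)\le CM(F)/\lambda$.
\end{lemma}
\begin{proof}
Define $V^h_F$ in the same way, with $M^h$ in place of $M$. If $B$ is an
open disk with centre $x$ and radius $t$, then
$$ V^h_B(a)\le Ch(t)/|a-x|. $$
For $|a-x|>2t$ this is clear, and for $|a-x|\le2t$ it follows from
$\int_0^th(s)s^{-2}ds\le h(t)/(\alpha t)$.

The maximum of two gauges is a gauge. So there is an increasing sequence
of gauges $h_j$ with $M^{h_j}(F\cap B)\to M(F\cap B)$ for every disk $B$
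with rational centre and radius. Such a disk lies between $\B(a,s)$ and
$\B(a,2s)$, so monotone convergence gives $V_F\le2\lim_jV_F^{h_j}$.
For each $j$, cover $F$ by open disks, with centres $x_i$ and radii $t_i$,
such that $\sum_ih_j(t_i)\le M(F)+1/j$. Let $\nu_j$ have mass $h_j(t_i)$
at each $x_i$. By subadditivity $V_F^{h_j}\le CI\nu_j$, and so
$\lambda\le C\liminf_jI\nu_j$ on $G$. If $\sigma\ge0$ is supported in $G$
and $I\sigma\le1$, then Fatou's lemma gives
$$ \lambda\|\sigma\|\le C\liminf_j\int I\sigma\,d\nu_j\le CM(F).\qedhere $$
\end{proof}

\begin{lemma}\label{L:weakG}
Let $g$ be a global function, holomorphic off a compact set $F$, with
$g(\infty)=0$. Then
$\gamma(\{|g|>\lambda\})\le C\kappa(g)M(F)/\lambda$ for all $\lambda>0$.
\end{lemma}
\begin{proof}
Assume $\kappa(g)=1$. Take squares $Q$, with centres $z_Q$, as in
\eqref{E:cover} for $g$ and $F$, and let
$$ \nu=-\frac1{2\pi i}\sum_Q(g(z)-g(z_Q))\,dz|_{\bdy Q}. $$
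Then $\|\nu\|\le C(M(F)+\epsilon)$. By Cauchy's formula for the complement
of the union of the squares, $\hat\nu=g$ outside that union, and
$\hat\nu=g(z_Q)$ in the interior of $Q$.

Call $Q$ bad if $\osc_Qg>\lambda/4$. The sides of the bad squares sum to at
most $C(M(F)+\epsilon)/\lambda$, and $|g-\hat\nu|\le\lambda/4$ almost
everywhere off them. Let $\nu'$ be the convolution of $\nu$ with a smooth
probability density supported in $\B(0,\delta)$. If $\delta$ is small, then
$|g-\widehat{\nu'}|\le\lambda/2$ everywhere outside the doubles of the bad
squares. So $\{|g|>\lambda\}$ is covered by those doubles and
$\{|\widehat{\nu'}|>\lambda/2\}$. Apply \eqref{E:tolsa} and
semiadditivity, and let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{T:seq}}
Part (3) is immediate from Lemma \ref{L:D}. That lemma also shows that
$W(z_n)$ is bounded if and only if $\|D_{z_n}\|$ is bounded. In the little
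case the functions holomorphic near $0$ are dense, and $D_{z_n}f\to0$ for
each of them. So part (1) follows from the Banach--Steinhaus theorem.

In part (2), only necessity remains. Suppose that $D_{z_n}f\to0$ for all
$f\in H_\alpha(U)$, but $W(z_n)\not\to0$. Passing to a subsequence, we may
assume that $W(z_n)\ge w>0$ and that the $z_n$ lie in distinct annuli
$A_l$. Let $r_n=|z_n|$. By \eqref{E:half} and Lemma \ref{L:frost} with
$p(s)=s$, after dropping finitely many terms we find positive measures
$\mu_n$ on $\B(z_n,r_n/2)\setminus U$ with
$$ N(\mu_n)\le1,\qquad I\mu_n(z_n)\ge cwr_n^k. $$
Let $f_n$ be the Cauchy transform of $u_n\mu_n$, where the unimodular
function $u_n$ makes the integrand in \eqref{E:Dmu} positive for $a=z_n$.
Then $D_{z_n}f_n\ge cw$.

For each bounded sequence $(\xi_n)$, Lemma \ref{L:cauchy} shows that
$\sum\xi_nf_n$ converges boundedly to some $f\in\tilde A$. Hence
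$$ \sum_n\xi_nD_{z_j}f_n=D_{z_j}f\to0\quad\text{as }j\to\infty. $$
So the sequences $(D_{z_j}f_n)_n$ belong to $\ell^1$ and tend weakly to
zero. By Schur's theorem they tend to zero in norm. This contradicts
$D_{z_j}f_j\ge cw$. \qed

\section{Proof of Theorems \ref{T:newton} and \ref{T:gamma}}
\subsection{The direct statements}
Assume \eqref{E:W}, and let
$$ F_n=\{2^{-n-3}\le|z|\le2^{-n+2}\}\setminus U,\qquad
e_n=2^{(k+1)n}M(F_n), $$
so that $\sum e_n<\infty$. For each theorem we shall find functions
$v_n\ge0$ on $\C$ with these properties:
\begin{itemize}
\item[(a)] $v_n(a)\le2v_n(a')+C|a-a'|^\alpha$ for all $a,a'$.
\item[(b)] $\Gamma(G)\le CM(F_n)/\lambda$ if $G$ is open and
$v_n>\lambda>0$ on $G$.
\item[(c)] The quantity to be estimated, $\|D_a\|$ or $|D_af|$, is at most
$C2^{nk}v_n(a)+o(1)$, uniformly for $a\in A_n$, as $n\to\infty$.
\end{itemize}

For Theorem \ref{T:newton}, take $\Gamma=C_1$ and $v_n=V_{F_n}$. Then (a)
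is \eqref{E:V}, (b) is Lemma \ref{L:weakN}, and (c) follows from Lemma
\ref{L:D} and \eqref{E:half}.

For Theorem \ref{T:gamma}, take $\Gamma=\gamma$, and let $f\in\tilde A$
with $\kappa(f)\le1$. Choose a smooth $\psi$ with $0\le\psi\le1$, supported
in $\{\frac18\le|z|\le4\}$ and equal to $1$ on $\{\frac14\le|z|\le2\}$. Put
$\psi_n(z)=\psi(2^nz)$, $g_n=T_{\psi_n}f$ and $v_n=|g_n|$. Then
$\kappa(g_n)\le C$, which gives (a), and Lemma \ref{L:weakG} gives (b).
To prove (c), let $a\in A_n$. The function $f-g_n$ is holomorphic on
$$ U'=U\cup\{2^{-n-2}<|z|<2^{-n+1}\}, $$
which contains $\B(a,r/2)$. The formula \eqref{E:series} for the
derivations does not involve the open set. So Lemma \ref{L:D} and
\eqref{E:half}, applied to $U'$, give
$$ |D_a(f-g_n)|\le C\bigl(M_0(2r)r^{-k-1}+\eta(r)\bigr)=o(1), $$
where we have enlarged $M_0$ and $\eta$ to their values for $U$.
Differentiating \eqref{E:T} at $0$ and using Lemma \ref{L:basic}, we get
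$|\partial_jg_n|\le C2^{(j+1)n}M(F_n)$ for $0\le j\le k$. Hence
$|D_ag_n|\le r^{-k}v_n(a)+Ce_n$, and (c) follows.

In either situation, choose $\tau_n\in(0,1]$ with $\tau_n\to0$ and
$\sum\tau_n^{-1-2/\alpha}e_n<\infty$. Let $\lambda_n=\tau_n2^{-nk}$ and
$$ S=\bigcup_{n\ge0}\{a\in A_n:v_n(a)>\lambda_n\}. $$
By (c), the required limit holds off $S$. By (a), $v_n>\lambda_n/4$ on the
neighbourhood of $S\cap A_n$ of radius
$c\lambda_n^{1/\alpha}=c\tau_n^{1/\alpha}\rho_n$. So (b) and \eqref{E:fat}
give
$$ 2^n\Gamma(S_n)\le C\tau_n^{-2/\alpha}\,2^nM(F_n)/\lambda_n
=C\tau_n^{-1-2/\alpha}e_n. $$
Thus $S$ is $\Gamma$-sparse. This proves part (1) of both theorems.

\subsection{A duality lemma}
We prove the converses together. If $\Gamma=C_1$, let $K(z,a)=1/|z-a|$,
and let the measures constructed below be positive. If $\Gamma=\gamma$,
let $K(z,a)=1/(z-a)$, and allow complex measures. Write
$K\nu(a)=\int K(z,a)\,d\nu(z)$.

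\begin{lemma}\label{L:mass}
Let $G\subset\C$ be bounded and open, and let $\sigma$ be a positive
measure with compact support in $G$. If $|K\sigma|\le1$ on
$\C\setminus G$, then $\|\sigma\|\le C\Gamma(G)$.
\end{lemma}
\begin{proof}
The set $L=\spt\sigma\cup\{z\notin\spt\sigma:|K\sigma(z)|\ge\sqrt2\}$ is a
compact subset of $G$. If $\Gamma=\gamma$, the function
$\hat\sigma/\sqrt2$ shows that $\|\sigma\|\le\sqrt2\,\gamma(L)$.

Let $\Gamma=C_1$, and regard potentials as functions on
$\R^3=\C\times\R$. Let $\omega$ be the equilibrium measure of a compact
neighbourhood $L'$ of $L$ in $G$. Consider the compact set
$$ \Omega=\spt\sigma\cup\{I\sigma\ge2\}\subset\R^3. $$
Let $(x,y)\in\Omega$. If $x',z\in\C$ and $|x'-x|\le|y|$, then
$|x'-z|\le\sqrt2\,|(x,y)-(z,0)|$. So $\B(x,|y|)\subset L$, and therefore
$\B(x,t)\subset L'$ for some $t>|y|$. The mean of $1/|x'-z|$ over
$x'\in\B(x,t)$ is at most $C/(|x-z|+t)$, and the mean of $I\omega$ over
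that disk is $1$. Hence $I\omega\ge c$ on $\Omega$.

The function $(2/c)I\omega-I\sigma$ is superharmonic on
$\R^3\setminus\Omega$ and tends to $0$ at infinity. Its lower limits at the
boundary are nonnegative, since $I\omega$ is lower semicontinuous and
$I\sigma<2$ off $\Omega$. So it is nonnegative. Comparing the potentials
at infinity gives $\|\sigma\|\le(2/c)\|\omega\|\le(2/c)C_1(G)$.
\end{proof}

\begin{lemma}\label{L:minimax}
Let $E$ be a nonempty bounded set, and $G$ its open $R$-neighbourhood.
There is a measure $\nu$ with compact support in $\C\setminus G$ such that
$\|\nu\|\le\Gamma(G)$, $|\nu|(\B(x,s))\le s$ for all $x,s$, and
$$ \re K\nu\ge c\quad\text{on }E. $$
\end{lemma}
\begin{proof}
Put $q=\Gamma(G)>0$. Let $J$ be a large absolute constant, and
$$ X=\{z\notin G:\dist(z,E)\le Jq\}. $$
The measures $\nu$ on the compact set $X$ that satisfy $\|\nu\|\le q$ and
$|\nu|(\B(x,s))\le s$ for all $x,s$ form a convex set $\mathcal N$. It is
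weak-star compact, since the growth condition can be stated with open
disks.

Let $\sigma$ be a probability measure on $\clos E$, and let
$$ H=\{z\notin G:|K\sigma(z)|\ge1/(Jq)\}, $$
a compact subset of $X$. We claim that $M^1(H)\ge q$. If not, cover $H$ by
finitely many open disks whose radii sum to less than $q$, and let $G'$ be
the union of these disks and $G$. Then $\Gamma(G')\le Cq$. Lemma
\ref{L:mass}, applied to $Jq\sigma$ and $G'$, gives $Jq\le Cq$, which is
false if $J$ is large enough.

By Frostman's lemma there is a positive $\nu_0\in\mathcal N$ supported on
$H$, with $\|\nu_0\|=c_0q$ for an absolute constant $c_0>0$. The kernel is
symmetric or antisymmetric. So for a suitable unimodular function $u$
(with $u=1$ if $\Gamma=C_1$), the measure $\nu=u\nu_0\in\mathcal N$
satisfies
$$ \int\re K\nu\,d\sigma=\int|K\sigma|\,d\nu_0\ge c_0/J. $$
The left side is affine and weak-star continuous in each of $\nu$ and
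$\sigma$, because $K$ is continuous on $X\times\clos E$. By the minimax
theorem \cite{Si}, a single $\nu\in\mathcal N$ satisfies
$\int\re K\nu\,d\sigma\ge c_0/J$ for all $\sigma$. Now take $\sigma$ to be
a point mass.
\end{proof}

\subsection{Construction of $U$}\label{SS:U}
Let $S\subset\{0<|z|<1\}$ be $\Gamma$-sparse. For the rest of this section
constants may depend on $S$, but not on $n$ or $a$. The numbers
$s_n=2^n\sum_{|l-n|\le2}\Gamma(S_l)$, $n\ge2$, are summable, and
$2^n\rho_n\to0$. Choose $T_n\ge4$ with
$$ T_n\to\infty,\qquad\sum T_n^5s_n<\infty,\qquad T_n^22^n\rho_n\to0, $$
and put $\ell_n=T_n\rho_n$ and $R_n=T_n^2\rho_n$. We consider only
$n\ge n_0$, where $n_0\ge3$ is so large that $R_n\le2^{-n-2}$ for all
these $n$.

Apply Lemma \ref{L:minimax} with $R=R_n$ to
$E_n=S\cap\{2^{-n-2}<|z|\le2^{-n+2}\}$, obtaining $\nu_n$. (Take $\nu_n=0$
if $E_n$ is empty.) By \eqref{E:fat},
$$ \|\nu_n\|\le CT_n^42^{-n}s_n. $$
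Let $(\phi_n)_{n\in\mathbb Z}$ be a smooth nonnegative partition of unity
on $\C\setminus\{0\}$, with $\phi_n$ supported in
$\{2^{-n-1}\le|z|\le2^{-n+1}\}$ and $|\nabla\phi_n|\le C2^n$. Points of
$S\setminus E_n$ are at distance at least $2^{-n-2}$ from $\spt\phi_n$. So
the support of $\phi_n\nu_n$ is at distance at least $R_n$ from all of $S$.
Moreover,
\begin{equation}\label{E:comm}
\re K(\phi_n\nu_n)(a)\ge c\phi_n(a)-C2^n\|\nu_n\|,\qquad a\in S.
\end{equation}
For $a\in E_n$ this follows from $|\phi_n(z)-\phi_n(a)||K(z,a)|\le C2^n$.
For other $a\in S$ it follows from the distance bound, as $\phi_n(a)=0$.

Next we move the mass onto small disks. Partition the plane into half-open
squares $Q$ of side $\ell_n$, and let $w_Q=(\phi_n\nu_n)(Q)$, so that
$|w_Q|\le\ell_n$. For each of the finitely many $Q$ with $w_Q\ne0$, let
$B_Q$ be the concentric closed disk of radius
$$ t_Q=\tfrac14(\ell_n^\alpha|w_Q|)^{1/\beta}\le\ell_n/4. $$
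These disks miss $S$ and lie in $\{2^{-n-2}\le|z|\le2^{-n+2}\}$. Let
$\mu_n$ be the measure that spreads the mass $\ell_n^\alpha w_Q$ uniformly
over each $B_Q$. Since $\ell_n^\alpha=T_n^\alpha2^{-nk}$,
\begin{equation}\label{E:mun}
\sum_Qt_Q^\beta\le\|\mu_n\|\le CT_n^5s_n2^{-(k+1)n}.
\end{equation}
Also $N(\mu_n)\le C$. Indeed, a disk of radius $s\ge\ell_n$ has
$|\mu_n|$-measure at most $C\ell_n^\alpha s\le Cs^\beta$. A disk of radius
$s<\ell_n$ meets at most nine squares, and each contributes at most
$(4t_Q)^\beta\min\{1,s^2/t_Q^2\}\le(4s)^\beta$.

If $a\in S$, $z\in\spt(\phi_n\nu_n)$, and $z'$ lies in the same square as
$z$, then $|K(z,a)-K(z',a)|\le C\ell_n/|z-a|^2$. The growth condition on
$\nu_n$ gives $\int_{|z-a|\ge R_n}|z-a|^{-2}d|\nu_n|\le2/R_n$. Therefore
$$ |K\mu_n(a)-\ell_n^\alpha K(\phi_n\nu_n)(a)|\le C\ell_n^\alpha/T_n. $$
Combine this with \eqref{E:comm}. As $T_n^5s_n$ and $T_n^{\alpha-1}$ are
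bounded, we obtain
\begin{equation}\label{E:large}
\re K\mu_n(a)\ge2^{-nk}\bigl(cT_n^\alpha\phi_n(a)-C\bigr),\qquad a\in S.
\end{equation}

Let $U$ be the open unit disk with $0$ and all the disks $B_Q$, for all
$n\ge n_0$, removed. Then $U$ is open and contains $S$. By \eqref{E:mun},
it satisfies \eqref{E:W} for both contents. By \eqref{E:area} it has full
area density at $0$, so $0\in\bdy U$.

\subsection{The converse statements}
Suppose $\Gamma=C_1$. Given $a\in S$ near $0$, choose $n$ with
$\phi_n(a)\ge1/3$. Let $f$ be the Cauchy transform of $u\mu_n$, where the
unimodular function $u$ makes the integrand in \eqref{E:Dmu} positive. Then
$f\in A_\alpha(U)$ and $\kappa(f)\le C$. By \eqref{E:large},
$$ D_af\ge c2^{nk}I\mu_n(a)\ge cT_n^\alpha-C. $$
Since $n\to\infty$ as $a\to0$, this proves Theorem \ref{T:newton}.

Suppose $\Gamma=\gamma$. By Lemma \ref{L:cauchy}, the series
$$ f=\sum_{n\ge n_0}T_n^{-\alpha/2}\hat\mu_n $$
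converges in norm, so $f\in A_\alpha(U)$. Let $a\in S\cap A_l$, with $l$
large, and use \eqref{E:Dmu}. If $|n-l|>4$, then $|z-a|\ge|a|/2$ on
$\spt\mu_n$, so
$$ |D_a\hat\mu_n|\le C2^{(k+1)n}\|\mu_n\|. $$
If $|n-l|\le4$, then $|(a/z)^{k+1}-1|\le C2^n|z-a|$ on $\spt\mu_n$, so
$$ |D_a\hat\mu_n-a^{-k}\hat\mu_n(a)|\le C2^{(k+1)n}\|\mu_n\|. $$
These bounds are summable, by \eqref{E:mun}. Hence \eqref{E:large} gives
$$ |D_af|\ge|a|^{-k}\sum_{|n-l|\le4}T_n^{-\alpha/2}\re\hat\mu_n(a)-C
\ge c\min_{|n-l|\le4}T_n^{\alpha/2}-C. $$
This tends to infinity with $l$, and Theorem \ref{T:gamma} is proved. \qed

\section{Examples}\label{S:ex}
\subsection{No path need serve for all functions}
Let $S$ be the union of the circles $|z|=2^{-n}$, for $n=1,4,9,\dots$.
For large such $n$, arc length on the circle has Newtonian potential at
least $c\log(2^{-n}/\rho_n)\ge cn$ throughout $S_n$. So
$2^nC_1(S_n)\le C/n$, and $S$ is $C_1$-sparse. It is not $\gamma$-sparse,
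since $\gamma(S_n)\ge2^{-n}$ for these $n$. Let $U$ be given by Theorem
\ref{T:newton}. Every path in $Y\setminus\{0\}$ tending to $0$ meets all
the small circles. So, by the Banach--Steinhaus theorem, along each such
path $D_af$ is unbounded for some $f\in A_\alpha(U)$.

\subsection{One function may fail on every ray}
The four-corner Cantor set has analytic capacity zero \cite{G}, and its
orthogonal projection on a line of slope $1/2$ is a segment. Take a similar
copy whose projection on the imaginary axis has length $2\pi$, and let $L$
be its image under the exponential map. Then $L$ meets every ray from $0$.
Also $\gamma(L)=0$, because removability is local and conformally
invariant. By outer regularity, the analytic capacity of the
$\delta$-neighbourhood of $L$ tends to $0$ with $\delta$. So
$S=\bigcup_j2^{-n_j}L$ is $\gamma$-sparse if $n_j$ increases fast enough.
Theorem \ref{T:gamma} now gives a set $U$ satisfying \eqref{E:W}, and one
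$f\in A_\alpha(U)$, such that every ray from $0$ contains a sequence of
points $a\in U$ tending to $0$ with $|D_af|\to\infty$.

\subsection{Derivatives along a sequence}
Take $k=1$ and $A=A_\alpha(U)$. Suppose $a_n\in U$, $a_n\to0$, and
$f'(a_n)$ is bounded for each $f\in A$. By the Banach--Steinhaus theorem
and Theorem \ref{T:dd}, the integrals $\int_0^\infty M_{a_n}(s)s^{-3}ds$
are bounded. Since $M_0(s)\le M_{a_n}(2s)$ for $s\ge|a_n|$, condition
\eqref{E:W} follows. This is one half of the equivalence asked about in
\cite[\S6.2]{O16}. The other half is false.

For large $n$, let $\delta_n=2^{-n^4}$, and define $t_n$ by
$t_n^\beta=n^{-2}\delta_n^2$, so that $t_n\le\delta_n/4$. In each square of
the grid of side $\delta_n$ that lies in $A_n$, take the concentric closed
disk of radius $t_n$. Let $U$ be the open unit disk with $0$ and all these
disks removed. Then $4^nM(A_n\setminus U)\le Cn^{-2}$, so \eqref{E:W}
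holds.

Let $\mu_n$ spread mass $t_n^\beta$ uniformly over each disk in $A_n$.
A disk of radius $s\ge\delta_n$ has measure at most $C\min\{s,1\}^2$, and
smaller disks are treated as in Subsection \ref{SS:U}. So $N(\mu_n)\le C$.
If $a\in A_n\cap U$ and $C\delta_n\le s\le c2^{-n}$, then
$\mu_n(\B(a,s))\ge cn^{-2}s^2$. The Cauchy transform $f$ of
$(z-a)^2|z-a|^{-2}\mu_n$ belongs to $A$, has $\kappa(f)\le C$, and
satisfies
$$ f'(a)=\int\frac{d\mu_n(z)}{|z-a|^2}
=2\int_0^\infty\frac{\mu_n(\B(a,s))}{s^3}\,ds\ge cn^2. $$
So the norm of $f\mapsto f'(a)$ tends to infinity as $a\to0$ in $U$.
Thus $A$ has a nonzero continuous point derivation at $0$, and yet along
every sequence in $U$ tending to $0$ some $f\in A$ has unbounded
derivative.

\begin{thebibliography}{99}
\bibitem{ACY} J.~R. Akeroyd, J.~B. Conway and L. Yang,
On nontangential limits and shift invariant subspaces, arXiv:1809.10182.
\bibitem{Car} L. Carleson, {\em Selected Problems on Exceptional Sets},
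Van Nostrand, 1967.
\bibitem{D18} S. Deterding, Non-tangential limits for analytic Lipschitz
functions, arXiv:1811.11370.
\bibitem{D24} S. Deterding, An approximate Taylor theorem for analytic
Lipschitz functions, arXiv:2408.02522.
\bibitem{Dol} E.~P. Dolzhenko, On the removal of singularities of analytic
functions, Uspekhi Mat. Nauk 18 (1963), no.~4, 135--142.
\bibitem{G} J. Garnett, {\em Analytic Capacity and Measure},
Lecture Notes in Math. 297, Springer, 1972.
\bibitem{H} M. Hayashi, Smoothness of analytic functions at boundary
points, Pacific J. Math. 67 (1976), no.~1.
\bibitem{La} N.~S. Landkof, {\em Foundations of Modern Potential Theory},
Springer, 1972.
\bibitem{LO} D.~J. Lord and A.~G. O'Farrell, Boundary smoothness properties
of Lip$\,\alpha$ analytic functions, J. Anal. Math. 63 (1994), 103--119.
\bibitem{O14} A.~G. O'Farrell, Boundary smoothness of analytic functions,
Anal. Math. Phys. 4 (2014), 131--144; arXiv:1402.4307.
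\bibitem{O16} A.~G. O'Farrell, Derivatives at the boundary for analytic
Lipschitz functions, arXiv:1605.05196.
\bibitem{Si} M. Sion, On general minimax theorems, Pacific J. Math. 8
(1958), 171--176.
\bibitem{T03} X. Tolsa, Painlev\'e's problem and the semiadditivity of
analytic capacity, Acta Math. 190 (2003), 105--149.
\bibitem{T14} X. Tolsa, {\em Analytic Capacity, the Cauchy Transform, and
Non-homogeneous Calder\'on--Zygmund Theory}, Birkh\"auser, 2014.
\bibitem{W} J.~L. Wang, An approximate Taylor's theorem for $R(X)$,
Math. Scand. 33 (1973), 343--358.
\end{thebibliography}
\end{document}
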